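\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Upper bounds for perfect hashing by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the Costa--Dalai bounds $R_5\le 0.1697$ and $R_6\le 0.0875$ on the rates of perfect hash codes. The proof gives the stronger bounds $R_5<24/143<0.1679$ and $R_6\le 5/59<0.0848$. The first of these improves the best known bound. One further page extends the argument to all $(b,k)$-hash codes and proves a conjecture of Della Fiore, Costa and Dalai.
\end{abstract}

\section{Introduction}

Write $[b]=\{1,\dots,b\}$. Logarithms are to base $2$. A coordinate \emph{separates} a list of words if their symbols in that coordinate are pairwise distinct. A set $C\subseteq[b]^n$ is a \emph{$(b,k)$-hash code} if any $k$ distinct words of $C$ are separated by some coordinate. Let $R_{b,k}$ be the limit superior, as $n\to\infty$, of $\frac1n\log|C|$ for the largest such code, and let $R_k=R_{k,k}$.

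\paragraph{Known results.}
Fredman and Koml\'os \cite{FK} proved $R_k\le k!/k^{k-1}$. This was improved for $k=4$ by Arikan \cite{Ar} and by Dalai, Guruswami and Radhakrishnan \cite{DGR}, and for all $k\ge5$ by Guruswami and Riazanov \cite{GR}. The main theorem of Costa and Dalai \cite{CD} states that\footnote{These are the figures in the arXiv version of February 2020. For $k=6$ the formula proved there evaluates to $12/137=0.08759\ldots$, which \cite{DCD1} lists as $0.08760$. We prove \eqref{eq:CD} as stated.}
\begin{equation}\label{eq:CD}
R_5\le0.1697,\qquad R_6\le0.0875 .
\end{equation}
Their proof leads to the maximization of a polynomial in $2k$ variables. Four lemmas reduce this problem to seven families of candidate points, which are then examined with Mathematica.

The best explicit bounds we know of are $R_5\le0.16894$ and $R_6\le5/59$, due to Della Fiore, Costa and Dalai \cite{DCD1,DCD2}. They come from a more elaborate computer-assisted case analysis. The paper \cite{DCD2} also shows that the second inequality is strict.

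\paragraph{New results.}
Sections \ref{sec:birthday} and \ref{sec:codes} give a complete proof, by hand, of the following strengthening of \eqref{eq:CD}. The only results quoted are the inequalities of Jensen and Maclaurin.

\begin{theorem}\label{thm:main}
For $k=5,6$,
\[
R_k\le\left(\frac{k^{k-1}}{k!}+\frac1{\log\frac{k}{k-3}}\right)^{-1}.
\]
In particular, $R_5<24/143<0.1679$ and $R_6\le5/59<0.0848$.
\end{theorem}

The simplification comes from one observation. The quantity to be bounded depends on the symbol distribution $g$ of a random subcode and on the symbol distribution $f=\E g$ of the whole code. Costa and Dalai symmetrize it and pass to the worst pair of distributions. That pair is not uniform and is hard to locate. We use the relation $f=\E g$ directly. The worst case is then the uniform one, and completing a square shows this (Lemma~\ref{lem:birthday}). No optimization problem remains.

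The reduction from codes to distributions in Section \ref{sec:codes} follows earlier work. It combines the approach of \cite{FK}, the probabilistic proof of Hansel's lemma \cite{Ha,Ni}, the random subcodes of \cite{DGR}, and the restriction to $k-3$ symbols from \cite{GR,CD}. We shorten it by sampling from overlapping subcodes. This removes the covering lemma and the deletion of small subcodes used in \cite{CD}.

Section \ref{sec:general}, which is not needed for Theorem \ref{thm:main}, proves the following statement. It is Conjecture~1 of \cite{DCD1,DCD2}. To our knowledge it was previously known only for $j=2$ and, by computer, in finitely many other cases \cite{DGR,DCD2}.

\begin{theorem}\label{thm:general}
For $b\ge k\ge4$ and $2\le j\le k-2$,
\[
R_{b,k}\le\left(\frac1{c_j\log\frac{b-j}{k-j-1}}+\frac1{\log\frac b{j-1}}\right)^{-1},
\qquad\text{where } c_j=\prod_{i=1}^j\Bigl(1-\frac ib\Bigr).
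\]
\end{theorem}

\section{A birthday inequality}\label{sec:birthday}

Let $f$ and $g$ be probability vectors on $[b]$. Let $P_m(g,f)$ be the probability that $m$ samples from $g$ and one sample from $f$, all independent, are pairwise distinct. If $f$ and $g$ are uniform, this probability is $c_m=\prod_{i=1}^m(1-i/b)$. In particular $P_0=c_0=1$.

\begin{lemma}\label{lem:birthday}
Let $2\le j\le b-2$. If $g$ is a random probability vector on $[b]$ and $f=\E g$, then
\[
\E\,P_j(g,f)\le c_j .
\]
\end{lemma}

Theorem \ref{thm:main} needs only the cases $(b,j)=(5,3)$ and $(6,4)$, which we prove now. Everything up to and including \eqref{eq:ratio} applies to all $b$ and $j$.

\begin{proof}[Proof for $(b,j)=(5,3)$ and $(6,4)$]
Let $e_m$ be the $m$th elementary symmetric polynomial, with $e_0=1$. Write $g_{-r}$ for $g$ with entry $r$ deleted, and $g_{-rs}$ for $g$ with entries $r$ and $s$ deleted. For each pair $r<s$ in $[b]$ put
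\[
F=f_r-f_s,\qquad G=g_r-g_s,\qquad
w_m=\frac{m\,b^{m-1}}{\binom{b-2}{m-1}}\,e_{m-1}(g_{-rs})\quad(1\le m\le j),
\]
\[
S=w_2+\dots+w_{j-1},\qquad T=w_j .
\]
We suppress the dependence on the pair. Note that $w_1=1$ and that all $w_m$ are nonnegative.

\medskip\noindent\emph{Step 1: an identity.}
For any probability vectors $f$ and $g$,
\[
P_m(g,f)=m!\sum_r f_r\,e_m(g_{-r}),\qquad P_{m-1}(g,g)=m!\,e_m(g).
\]
Since $\sum_r f_r=1$, all real numbers $z_1,\dots,z_b$ satisfy Chebyshev's sum identity
\begin{equation}\label{eq:cheb}
b\sum_r f_rz_r=\sum_r z_r+\sum_{r<s}(f_r-f_s)(z_r-z_s).
\end{equation}
Take $z_r=e_m(g_{-r})$. Then $\sum_r z_r=(b-m)e_m(g)$. Also $z_r=e_m(g_{-rs})+g_s\,e_{m-1}(g_{-rs})$, so $z_r-z_s=-G\,e_{m-1}(g_{-rs})$. Multiply \eqref{eq:cheb} by
\[
\frac{m!}{b\,c_m}=\frac{m!}{(b-m)\,c_{m-1}}=\frac{m\,b^{m-1}}{(b-1)\binom{b-2}{m-1}}
\]
to get
\[
\frac{P_m(g,f)}{c_m}=\frac{P_{m-1}(g,g)}{c_{m-1}}-\frac1{b-1}\sum_{r<s}w_mFG .
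\]
Apply this for $m=j$, and then for $m=j-1,\dots,1$ with $g$ in place of $f$. The result is
\begin{equation}\label{eq:identity}
\frac{P_j(g,f)}{c_j}=1-\frac1{b-1}\sum_{r<s}\bigl[(1+S)G^2+TFG\bigr].
\end{equation}

\medskip\noindent\emph{Step 2: completing the square.}
We have
\[
(1+S)G^2+TFG=\Bigl(2F+\frac{T-4}4\,G\Bigr)^2+4F(G-F)+\Bigl(S-\frac{T(T-8)}{16}\Bigr)G^2 .
\]
When $f=\E g$, the number $F$ is the constant $\E G$, so the middle term has mean zero. By \eqref{eq:identity}, it therefore suffices to show that for every $g$
\begin{equation}\label{eq:goal}
\sum_{r<s}T(T-8)\,G^2\le16\sum_{r<s}S\,G^2 .
\end{equation}

\medskip\noindent\emph{Step 3: checking \eqref{eq:goal}.}
For $N$ nonnegative numbers put $p_i=e_i/\binom Ni$. Maclaurin's inequality \cite[Theorem~52]{HLP} states that $p_1\ge p_2^{1/2}\ge\dots\ge p_N^{1/N}$. It implies $p_i\le p_1p_{i-1}$. For the $b-2$ entries of $g_{-rs}$ we have $p_1\le1/(b-2)$ and $w_m=m\,b^{m-1}p_{m-1}$. Hence
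\begin{equation}\label{eq:ratio}
w_m\le\frac m{m-1}\cdot\frac b{b-2}\;w_{m-1}\qquad(2\le m\le j).
\end{equation}
Starting from $w_1=1$, this gives
\begin{align*}
(b,j)=(5,3):&\qquad w_2\le\tfrac{10}3,\qquad T\le\tfrac52w_2\le\tfrac{25}3;\\
(b,j)=(6,4):&\qquad w_2\le3,\qquad w_3\le\tfrac{27}4,\qquad T\le2w_3\le\tfrac{27}2 .
\end{align*}
In both cases $T\le14$ and $T\le\frac52S$. So $T(T-8)\le6T\le15S$, and \eqref{eq:goal} holds term by term.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:codes}

Let $b=k\in\{5,6\}$ and $j=k-2$, so that $c_j=k!/k^{k-1}$. Put
\[
\rho=\frac b{j-1},\qquad B=\Bigl(\frac1{c_j}+\frac1{\log\rho}\Bigr)^{-1}.
\]
Suppose that $R_k>B$. Then for some $R>B$ there are $(b,k)$-hash codes $C\subseteq[b]^n$ with $|C|\ge2^{Rn}$ and $n$ arbitrarily large. Let $\ell=\lfloor Bn/\log\rho\rfloor$. Since $B<\log\rho$, we have $\ell\le n$.

For $x_1,\dots,x_j,y\in C$, let $D$ be the number of coordinates that separate these $j+1$ words. We choose the words at random and bound $\E D$ from both sides.

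\paragraph{The random words.}
A \emph{box} is a set $A=A_1\times\dots\times A_\ell\times[b]^{n-\ell}$, where each $A_i\subseteq[b]$ has $j-1$ elements. Let $M$ be the number of boxes. Every word lies in exactly $M\rho^{-\ell}$ of them, so we may choose a box $A$ with probability
\[
\frac{\rho^\ell\,|C\cap A|}{M\,|C|}.
\]
Given $A$, choose $x_1,\dots,x_j$ independently and uniformly from $C\cap A$. Choose $y$ uniformly from $C$, independently of everything else.

Each possible value of the pair $(A,x_1)$ has probability $\rho^\ell/(M|C|)$. So $x_1$ is uniform on $C$. Moreover,
\[
\Pr[x_1=x_2]=\sum_{A:\,C\cap A\ne\emptyset}\frac{\rho^\ell}{M|C|}\le\frac{\rho^\ell}{|C|}\le2^{(B-R)n}.
\]
Thus $x_1,\dots,x_j$ are distinct with probability $1-o(1)$.

\paragraph{Lower bound (Hansel's argument).}
Fix distinct $x_1,\dots,x_j\in C$. In each coordinate that separates them, two symbols are unused. Forbid one of the two by an independent fair coin toss. Say that a codeword \emph{survives} if it contains no forbidden symbol. A codeword $y$ survives with probability $2^{-D}$, and $x_1,\dots,x_j$ always survive.

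At most $k-1$ codewords survive. Otherwise, take $k$ survivors that include $x_1,\dots,x_j$. A coordinate that separates them also separates $x_1,\dots,x_j$, so it has only $k-1$ allowed symbols, which is impossible.

Hence $\sum_{y\in C}2^{-D}\le k-1$. By Jensen's inequality, the average of $D$ over $y\in C$ is at least $\log\frac{|C|}{k-1}$. Now average over the random words $x_1,\dots,x_j$, using $D\ge0$ when they are not distinct. This gives
\begin{equation}\label{eq:lower}
\E D\ge(R-o(1))\,n .
\end{equation}

\paragraph{Upper bound.}
The first $\ell$ coordinates contribute nothing to $D$, because in each of them $x_1,\dots,x_j$ use at most $j-1$ symbols. Fix a coordinate $i>\ell$. Let $g$ and $f$ be the distributions of the $i$th symbol in $C\cap A$ and in $C$, respectively. Since $x_1$ is uniform on $C$, we have $\E g=f$. By Lemma~\ref{lem:birthday}, coordinate $i$ separates $x_1,\dots,x_j,y$ with probability $\E P_j(g,f)\le c_j$. Therefore
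\begin{equation}\label{eq:upper}
\E D\le c_j(n-\ell)=c_j\Bigl(1-\frac B{\log\rho}\Bigr)n+O(1)=Bn+O(1).
\end{equation}
This contradicts \eqref{eq:lower} for large $n$. Hence $R_k\le B$.

\paragraph{The numbers.}
For $k=6$ we have $c_j=5/54$ and $\rho=2$, so $B=5/59$. For $k=5$ we have $c_j=24/125$ and $\rho=5/2$. Since $(5/2)^3<2^4$, we get $1/B>\frac{125}{24}+\frac34=\frac{143}{24}$. This proves Theorem~\ref{thm:main}, and with it \eqref{eq:CD}.\qed

\section{Extension to all $b$ and $k$}\label{sec:general}

\begin{proof}[Proof of Lemma \ref{lem:birthday} in general]
It remains to prove \eqref{eq:goal} for all $2\le j\le b-2$. We show that
\[
\text{(a)}\quad(j-2)\,T\le4S\ \text{ for every pair},\qquad\qquad
\text{(b)}\quad\sum_{r<s}T^2G^2\le4j\sum_{r<s}TG^2 .
\]
Together these give $\sum T(T-8)G^2\le4(j-2)\sum TG^2\le16\sum SG^2$, as required.

\medskip\noindent\emph{Proof of (a).}
The case $j=2$ is trivial. For $3\le m\le j$ we have $\frac b{b-2}\le\frac{m+2}m$, so \eqref{eq:ratio} gives $w_m\le\frac{m+2}{m-1}w_{m-1}\le\frac{m+1}{m-2}w_{m-1}$. Thus
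\[
(m-2)w_m-(m-3)w_{m-1}\le4w_{m-1}.
\]
Summing over $m=3,\dots,j$ gives (a).

\medskip\noindent\emph{Proof of (b).}
If $j\le b/2$, then \eqref{eq:ratio} gives $T\le j\bigl(1+\frac2{b-2}\bigr)^{j-1}\le j\exp(1)<4j$, and (b) follows.

Now let $j>b/2$. Put $z_r=e_j(g_{-r})$ and $Z=\max_r z_r$. From $z_r=e_j(g_{-rs})+g_s\,e_{j-1}(g_{-rs})$ we get
\[
z_r-z_s=-G\,e_{j-1}(g_{-rs}),\qquad g_rz_r-g_sz_s=G\,e_j(g_{-rs}).
\]
These two differences cannot both be positive, and they cannot both be negative. So if $I_r$ is the closed interval with endpoints $z_r$ and $bg_rz_r$, then any two of $I_1,\dots,I_b$ meet. Pairwise intersecting closed intervals have a common point $z$, for instance the largest left endpoint. Thus $z_r-z=\theta_rz_r(1-bg_r)$ with $0\le\theta_r\le1$. Since $0\le\theta_rz_r\le Z$, it follows that
\[
(z_r-z)^2\le Z\,(z_r-z)(1-bg_r).
\]
We sum this over $r$, use $\sum_r(1-bg_r)=0$, and then apply \eqref{eq:cheb} with $f=g$:
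\[
\sum_{r<s}(z_r-z_s)^2\le b\sum_r(z_r-z)^2\le bZ\sum_rz_r(1-bg_r)=bZ\sum_{r<s}e_{j-1}(g_{-rs})\,G^2 .
\]
Let $K=j\,b^{j-1}/\binom{b-2}{j-1}$, so that $T=K\,e_{j-1}(g_{-rs})$. Multiplying by $K^2$ gives
\[
\sum_{r<s}T^2G^2\le KbZ\sum_{r<s}TG^2 .
\]
By Maclaurin's inequality, $Z\le\binom{b-1}j(b-1)^{-j}$. Put $\sigma=j/(b-1)$, which lies in $[\frac12,1]$. The function $\exp(\sigma)/\sigma$ decreases on this interval, so
\[
KbZ\le(b-1)\Bigl(1+\frac1{b-1}\Bigr)^j\le j\,\frac{\exp(\sigma)}\sigma\le2\exp(\tfrac12)\,j<4j .
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\lambda=\log\frac{b-j}{k-j-1}>0$. Repeat Section \ref{sec:codes} with the given $b,k,j$ and with
\[
B=\Bigl(\frac1{\lambda c_j}+\frac1{\log\rho}\Bigr)^{-1}.
\]
Only the forbidding rule changes, as in \cite{Ni}. In each coordinate that separates $x_1,\dots,x_j$, allow their $j$ symbols and a uniformly random set of $k-j-1$ of the other $b-j$ symbols, and forbid the rest. Such a coordinate again has $k-1$ allowed symbols, so at most $k-1$ codewords survive. A codeword $y$ now survives with probability $2^{-\lambda D}$. So \eqref{eq:lower} and \eqref{eq:upper} become
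\[
(R-o(1))\,n\le\lambda\,\E D\le\lambda c_j(n-\ell)=Bn+O(1),
\]
which is impossible for $R>B$ and large $n$.
\end{proof}

Taking $b=k$ and $j=k-2$ shows that the formula in Theorem \ref{thm:main} holds for every $k\ge4$. The table compares the resulting upper bounds on $R_k$ with earlier ones. All values are rounded up.

\begin{center}
\begin{tabular}{lcccc}
\hline
$k$ & 5 & 6 & 7 & 8\\
\hline
Fredman--Koml\'os \cite{FK} & 0.19200 & 0.09260 & 0.04284 & 0.01923\\
Della Fiore--Costa--Dalai \cite{DCD2} & 0.16894 & 0.08475 & 0.04090 & 0.01889\\
This paper & 0.16766 & 0.08475 & 0.04069 & 0.01870\\
\hline
\end{tabular}
\end{center}

\end{document}
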